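\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}
\newcommand{\proofpart}{\par\medskip\noindent$\blacktriangleright$\enspace}

\title{\textbf{\textsf{The Orlicz Bump Theorem for\\ Oscillatory Singular Integrals}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the two-weight Orlicz bump theorem for the Bochner--Riesz operator at the critical index, for singular integrals with polynomial phases, for strongly singular integrals, and for the Schr\"odinger propagator with the critical loss of derivatives. It holds for every $1<p<\infty$, under the integral conditions of the Calder\'on--Zygmund theory. For the Bochner--Riesz operator these conditions are also necessary. In contrast, the separated bump theorem fails for the Schr\"odinger propagator at every exponent. We prove a separated theorem with larger logarithmic bumps, and the new threshold in it is sharp. The proof counts, in each of the two variables, the scales at which an oscillating kernel can fail to cancel.
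\end{abstract}

\section{Introduction}

Let $1<p<\infty$. The two-weight problem for an operator $T$ on $\RR^d$ is to decide when
\begin{equation}\label{eq:tw}
\norm{T(fu)}_{L^p(v)}\lesssim\norm f_{L^p(u)}.
\end{equation}
Bump conditions are sufficient conditions that do not mention $T$. They go back to Neugebauer \cite{N} and P\'erez \cite{P}. In terms of normalized Luxemburg norms on cubes, the two-sided condition is
\begin{equation}\label{eq:bump}
\sup_Q\norm u_{\Phi_1,Q}^{1/p'}\norm v_{\Phi_2,Q}^{1/p}<\infty,
\end{equation}
for Young functions with
\begin{equation}\label{eq:int}
\int_1^\infty\Big(\frac t{\Phi_1(t)}\Big)^{p-1}\frac{dt}t<\infty,\qquad
\int_1^\infty\Big(\frac t{\Phi_2(t)}\Big)^{p'-1}\frac{dt}t<\infty.
\end{equation}
The bump conjecture stated that this suffices for Calder\'on--Zygmund operators. Lerner \cite{L} proved it, as did Nazarov, Reznikov, Treil and Volberg \cite{NRTV} for $p=2$. The separated version replaces \eqref{eq:bump} by two conditions, each with a single Orlicz norm. It was established for logarithmic bumps in \cite{CRV}; see also \cite{ACM,La}. Zhou \cite{Z} recently proved the separated Orlicz theorem in $L^2$ and described its extension to other exponents.

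These theorems can all be obtained from domination by sparse operators with $L^1$ averages. We consider the classical singular integrals whose kernels have size $|x-y|^{-d}$ but oscillate too fast to be Calder\'on--Zygmund kernels. Their unweighted and one-weight theories are well developed. See \cite{C,V} for the critical Bochner--Riesz operator, \cite{RS,CC} for polynomial phases, and \cite{Ch,CKS} for the phases $|x|^a$. The sparse bounds for such operators in \cite{CCDO,LS,BC} use an $L^r$ average, $r>1$, of at least one function. Two-weight estimates derived from them need larger bumps than \eqref{eq:int}; compare \cite{LPRR}. A better sparse bound is not available in general. Honz\'ik and Lerner \cite{HL} show this for rough kernels, and our Theorem~\ref{thm:sep} implies that the Schr\"odinger propagator has no sparse bound with two $L^1$ averages.

Theorem~\ref{thm:bump} says that \eqref{eq:bump} and \eqref{eq:int} nevertheless imply \eqref{eq:tw} for all these oscillatory operators. We know of no earlier result for them under the optimal conditions \eqref{eq:int}. Theorem~\ref{thm:sep} says that Zhou's theorem does not extend in the same way. For $p=2$, two-sided bumps $L(\log L)^\kappa$ control the Schr\"odinger propagator whenever $\kappa>1$. Separated bumps control it when $\kappa>2$ and fail to do so when $\kappa<2$.

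The proof pairs $F=|f|u$ with $G=|g|v$, one cube at a time. Cubes on which either function is unevenly distributed contribute a sparse form. On the other cubes we look at the part of $G$ that exceeds its local average by a factor of at most $2^m$. Within a block of comparable logarithmic scales, a point of the support of $F$ can prevent cancellation against this part at only $O(m)$ scales. A point of the support of $G$ can likewise do so at only $O(m)$ scales. H\"older's inequality then loses a single factor $m$, which \eqref{eq:int} can absorb.

The first count combines porosity with the $T^*T$ method of Christ \cite{C} and Chanillo and Christ \cite{CC}. The second is a moment estimate in the spirit of Rudin's inequality for lacunary series. Improving a sparse bound by counting generations along chains of cubes is also the strategy of \cite{HL}.

The main results are stated in Section~\ref{sec:pre}, and Section~\ref{sec:tools} reduces their positive parts to one theorem. Sections~\ref{sec:phase} and~\ref{sec:flat} deal with the phase and with flat cubes. The counting estimates are in Section~\ref{sec:count}, and the proofs are completed in Section~\ref{sec:proof}. Section~\ref{sec:further} lists what remains open.

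\section{Preliminaries}\label{sec:pre}

\subsection{Basic definitions}

Weights are nonnegative and locally integrable. Cubes are parallel to the axes, and $\ell(Q)$ is the side length. We write $F(E)=\int_EF$, $\av F_Q=F(Q)/|Q|$ and $\DD=\{1,2,4,\dots\}$. The Hardy--Littlewood maximal operator is $M$.

A Young function is a convex increasing bijection $\Phi$ of $[0,\infty)$, and
\[
\norm w_{\Phi,Q}=\inf\{\lambda>0:\av{\Phi(w/\lambda)}_Q\le1\}.
\]
If $\Phi(t)=t\log^\kappa(e+t)$, we write $\norm w_{\kappa,Q}$.

A family $\cS$ of cubes from one dyadic lattice is sparse if its members properly contained in any $Q\in\cS$ cover at most half of $Q$. Taking the supremum over all lattices and all finite sparse families, put
\[
\cA(F,G)=\sup_{\cS}\sum_{Q\in\cS}\av{|F|}_Q\av{|G|}_Q|Q|.
\]

\begin{definition}\label{def:ops}
We consider four operators.
\begin{enumerate}[label=(\roman*)]
\item The Bochner--Riesz operator $B$, with multiplier $(1-|\xi|^2)_+^{(d-1)/2}$, for $d\ge2$.
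\item The Schr\"odinger propagator $S$, with multiplier $e^{-i\pi|\xi|^2}(1+|\xi|^2)^{-d/2}$.
\item For real $a\ne0$ with $(a,d)\ne(1,1)$,
\[
U_af(x)=\sup_{0<r<R}\Big|\int_{r<|y|<R,\ |y|^a>1}\frac{e^{i|y|^a}}{|y|^d}f(x-y)\,dy\Big|.
\]
For $a<0$ this is the maximal strongly singular integral.
\item For a real polynomial $P$ on $\RR^d\times\RR^d$,
\[
T_Pf(x)=\sup_{0<r<R}\Big|\int_{r<|x-y|<R}e^{iP(x,y)}K(x,y)f(y)\,dy\Big|.
\]
Here $K$ is the kernel of an $L^2$-bounded operator, and $|K|+|x-y||\nabla K|\lesssim|x-y|^{-d}$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:osc}
An \emph{oscillating sequence} consists of operators $T_j$, $j\ge1$, with kernels $k_j=e^{i\phi}\sigma_j$. The amplitude $\sigma_j(x,y)$ is supported in $\ell_j/16\le|x-y|\le\ell_j/4$ and satisfies
\[
|\sigma_j|+\ell_j|\nabla\sigma_j|\lesssim\ell_j^{-d}.
\]
The phase and the scales are of one of two types.
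\begin{itemize}
\item[(P)] $\ell_j=2^j$, and $\phi$ is a real polynomial of degree $D$. Some monomial $x^\mu y^{\mu'}$ of degree $D$, with $\mu,\mu'\ne0$, has a coefficient of modulus one.
\item[(R)] $\ell_j=2^{j\operatorname{sgn}a}$, and $\phi=c_0|x-y|^a$ with real $c_0\ne0$ and $a$ as in Definition~\ref{def:ops}.
\end{itemize}
\end{definition}

The transposes of an oscillating sequence form an oscillating sequence.

\subsection{Main results}

\begin{theorem}\label{thm:bump}
Let $1<p<\infty$, and assume \eqref{eq:bump} and \eqref{eq:int}. Then \eqref{eq:tw} holds for $B$, $S$, $U_a$ and $T_P$. The constant depends on $P$ only through its degree.

Conversely, if either integral in \eqref{eq:int} diverges, then \eqref{eq:tw} fails for $B$ and some pair satisfying \eqref{eq:bump}.
\end{theorem}

\begin{theorem}\label{thm:sep}
Let $1<p<\infty$, $\alpha>1/p$ and $\beta>1/p'$. Consider the separated conditions
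\begin{equation}\label{eq:sep}
\sup_Q\norm u_{\alpha p',Q}^{1/p'}\av v_Q^{1/p}<\infty,\qquad
\sup_Q\av u_Q^{1/p'}\norm v_{\beta p,Q}^{1/p}<\infty.
\end{equation}
If $\max(\alpha,\beta)>1$, they imply \eqref{eq:tw} for $B$, $S$, $U_a$ and $T_P$. If $\max(\alpha,\beta)<1$, then \eqref{eq:tw} fails for $S$ and some pair satisfying \eqref{eq:sep}.
\end{theorem}

Both positive statements come from a single estimate. For $r,s\ge1$, define
\[
\omega(r,s)=\sup\av{u\chi_E}_Q^{1/p'}\av{v\chi_H}_Q^{1/p}.
\]
The supremum is over all cubes $Q$ and all sets $E,H\subset Q$ with $|E|\le2^{1-r}|Q|$ and $|H|\le2^{1-s}|Q|$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $0<\nu\le1$. Suppose that
\begin{enumerate}[label=(W\arabic*)]
\item $\cA(fu,gv)\lesssim\norm f_{L^p(u)}\norm g_{L^{p'}(v)}$ for all $f,g$;
\item $\omega(r,s)\lesssim\min(r^{-1/p}s^{-\nu},\,r^{-\nu}s^{-1/p'})$;
\item $\sum_{r,s\in\DD}\min(r,s)\,\omega(r,s)<\infty$.
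\end{enumerate}
Then every oscillating sequence satisfies
\[
\Big\|\sum_j|T_j(fu)|\Big\|_{L^p(v)}\lesssim\norm f_{L^p(u)}.
\]
For type (P), the constant depends on the phase only through $D$.
\end{theorem}

\section{General Tools}\label{sec:tools}

\subsection{Known estimates}

We use the following four results.

\begin{lemma}\label{lem:known}
\begin{enumerate}[label=(\roman*)]
\item (\cite{L}.) Conditions \eqref{eq:bump} and \eqref{eq:int} imply (W1). Condition (W1) implies \eqref{eq:tw} for $M$, and for $T_P$ with $P=0$.
\item (\cite{CRV,ACM,La}.) Let $\alpha>1/p$ and $\beta>1/p'$. Let $K_1,K_2$ be the two suprema in \eqref{eq:sep}, restricted to the dyadic subcubes of a cube $Q_0$. For a sparse family $\cS$ of such subcubes and $f,g\ge0$,
\[
\sum_{Q\in\cS}\av{fu}_Q\av{gv}_Q|Q|\lesssim(K_1+K_2)\norm f_{L^p(u)}\norm g_{L^{p'}(v)}.
\]
\item (\cite{P}.) With the same notation, the dyadic maximal operator of $Q_0$ satisfies $\norm{M_{Q_0}(gv)}_{L^{p'}(u)}\lesssim K_2\norm g_{L^{p'}(v)}$.
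\item (\cite[Proposition~2.1]{SW}.) If a real polynomial $q$ of degree at most $D$ has a nonconstant coefficient of modulus $\lambda$, then
\[
\Big|\int_{[0,1]^d}e^{iq}\varphi\Big|\le C_{d,D}\,\lambda^{-1/D}\norm\varphi_{C^1}.
\]
\end{enumerate}
\end{lemma}

\subsection{Young functions and small sets}

For $E\subset Q$ with $|E|\le t|Q|$, Jensen's inequality and the concavity of $\Phi^{-1}$ give
\begin{equation}\label{eq:jensen}
\av{w\chi_E}_Q\le t\,\Phi^{-1}(1/t)\norm w_{\Phi,Q}.
\end{equation}
Thus \eqref{eq:bump} implies $\omega(r,s)\lesssim\omega_1(r)\omega_2(s)$, with the decreasing functions
\[
\omega_1(r)=\big(2^{1-r}\Phi_1^{-1}(2^{r-1})\big)^{1/p'},\qquad
\omega_2(s)=\big(2^{1-s}\Phi_2^{-1}(2^{s-1})\big)^{1/p}.
\]
By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_1^\infty\Phi_1^{-1}(s)^{p-1}\frac{ds}{s^p}=\int_0^\infty\Big(\frac t{\max(1,\Phi_1(t))}\Big)^{p-1}\frac{dt}t.
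\end{equation}
Hence \eqref{eq:int} says that $\omega_1\in L^p(1,\infty)$ and $\omega_2\in L^{p'}(1,\infty)$. By monotonicity, $x_r=r^{1/p}\omega_1(r)$ lies in $\ell^p(\DD)$ and $y_s=s^{1/p'}\omega_2(s)$ lies in $\ell^{p'}(\DD)$. This gives (W2) with $\nu=\min(1/p,1/p')$. It also gives (W3), by Young's convolution inequality and the identity
\[
\min(r,s)\,\omega_1(r)\omega_2(s)=\min\big((r/s)^{1/p'},(s/r)^{1/p}\big)x_ry_s.
\]

Under \eqref{eq:sep}, inequality \eqref{eq:jensen} gives
\[
\omega(r,s)\lesssim\min(r^{-\alpha},s^{-\beta})\le r^{-(1-t)\alpha}s^{-t\beta},\qquad0\le t\le1.
\]
Choosing first $(1-t)\alpha=1/p$ and then $t\beta=1/p'$ proves (W2). If $\alpha>1$, a small $t>0$ proves (W3), and the case $\beta>1$ is symmetric. Condition (W1) holds by Lemma~\ref{lem:known}(ii).

\subsection{Reduction to oscillating sequences}

Assume (W1)--(W3) and Theorem~\ref{thm:main}. We show that the four operators satisfy \eqref{eq:tw}, which proves the positive parts of Theorems~\ref{thm:bump} and~\ref{thm:sep}. Kernels are cut into annuli by a smooth dyadic partition of unity.

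The kernel of $B$ is bounded. By the asymptotics of Bessel functions, it equals
\begin{equation}\label{eq:kerB}
c_d\cos(2\pi|x|-\pi d/2)\,|x|^{-d}+O(|x|^{-d-1}),\qquad c_d>0.
\end{equation}
So $|Bf|$ is at most $CMf$ plus two sums $\sum_j|T_jf|$ of type (R) with $a=1$.

Completing the square shows that $S$ has kernel $e^{i\pi|x|^2}\sigma(x)$, where $\hat\sigma(\zeta)=e^{-i\pi d/4}e^{i\pi|\zeta|^2}\hat b(\zeta)$ and $b(x)=(1+|x|^2)^{-d/2}$. Away from the origin, $\hat b$ agrees with a Schwartz function. Therefore $e^{i\pi d/4}\sigma=b*\varphi+\varphi_1$, with $\varphi,\varphi_1$ Schwartz and $\int\varphi=1$. In particular $\sigma$ is bounded, and
\begin{equation}\label{eq:kerS}
\sigma(x)=e^{-i\pi d/4}|x|^{-d}+O(|x|^{-d-1}),\qquad|\nabla\sigma(x)|\lesssim|x|^{-d-1}.
\end{equation}
This is type (R) with $a=2$, up to an error $CMf$.

A sharp truncation differs from a sum of consecutive annular pieces by $O(Mf)$. This takes care of $U_a$.

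For $T_P$ we use the induction on the degree due to Ricci and Stein \cite{RS}. The case $P=0$ is in Lemma~\ref{lem:known}(i). Monomials in $x$ alone or in $y$ alone do not affect the norm, so we delete them. Let $P_D$ be the homogeneous part of top degree $D$. All hypotheses are dilation invariant, so we may assume that the largest coefficient of $P_D$ has modulus one. The part $|x-y|>1$ is then bounded by $CMf+\sum_j|T_jf|$, with a sequence of type (P).

For the part $|x-y|\le1$, let $x$ lie in a unit cube $I$ with center $z$. The polynomial $P^z(x,y)=P(x,y)-P_D(x-z,y-z)$ has degree less than $D$, and
\[
|P_D(x-z,y-z)-P_D(x-z,x-z)|\lesssim|x-y|.
\]
On $I$ this part is therefore at most $T_{P^z}(f\chi_{3I})+CMf$. Apply the induction hypothesis and sum over a tiling by unit cubes.

\section{The Phase on Small Cubes}\label{sec:phase}

Fix an oscillating sequence. Put $\eta=1/20$ for type (P) and $\eta=\min(|a|,1)/20$ for type (R). For large $J$, the \emph{block} $J$ is the set of indices $J\le j<(1+\eta)J$. Choose an integer power of two $\rho=\rho(J)$ such that
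\[
2^{-3\eta J}\le\rho/\ell_j\le2^{-\eta J}\qquad\text{for all $j$ in the block}.
\]

A set $Z$ is \emph{$\eps$-porous between $r$ and $r'$} if every cube $R$ with $r\le\ell(R)\le r'$ contains a cube of side $\eps\ell(R)$ that misses $Z$.

On a cube of side $\rho$, the oscillation of $k_j(\cdot,y)$ can be detected by one real number $\xi(y)$.

\begin{lemma}\label{lem:phase}
There are $\eps,c,C>0$ and $D\ge2$ with the following property. Let $J$ be large and let $I$ be a cube of side $\rho$. Then there are a real function $\xi$, sets $\Sigma_j$ and numbers $\lambda_j>0$, for $j$ in the block, such that:
\begin{enumerate}[label=(\alph*)]
\item $k_j(x,y)=0$ for $x\in I$ and $y\notin\Sigma_j$. Moreover $\osc_{\Sigma_j}\xi\le\lambda_j$ and $\min(\lambda_i/\lambda_j,\lambda_j/\lambda_i)\le C2^{-c|i-j|}$.
\item For $t\in\RR$ and $0\le\vartheta\le1$, the set
\[
\{y\in\Sigma_j:|\xi(y)-t|\le\vartheta\lambda_j+2^{\eps J}\}
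\]
is $\eps$-porous between $C\vartheta^{1/D}\ell_j+2^{-\eps J}\rho$ and $\ell_j$.
\item If $y_i,y_i'\in\Sigma_{j_i}$ and $\big|\sum_{i=1}^N(\xi(y_i)-\xi(y_i'))\big|\ge2^{\eps J}$, then
\[
\Big|\Big\langle\prod_{i=1}^N\ell_{j_i}^{2d}\,k_{j_i}(\cdot,y_i)\overline{k_{j_i}(\cdot,y_i')}\Big\rangle_I\Big|\le C^N2^{-cJ}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I=x_0+\rho[0,1)^d$ and $x=x_0+\rho z$. For (b) we use an elementary observation. Suppose that $\ell(R)\sup_R|\nabla\xi|\lesssim\osc_R\xi$. Then, for each $t$, the cube $R$ has a subcube of comparable size on which
\begin{equation}\label{eq:hole}
|\xi-t|\ge\tfrac14\osc_R\xi.
\end{equation}
Indeed, take a small subcube next to a point where $|\xi-t|\ge\frac12\osc_R\xi$.

\proofpart \emph{Type (P).} Let $\xi(y)=\rho^{|\mu|}\partial_x^\mu\phi(x_0,y)$. Let $\Sigma_j$ be the cube of side $\ell_j$ centered at $x_0$, and let $\lambda_j=\osc_{\Sigma_j}\xi$. All norms on polynomials of degree at most $D$ modulo constants are equivalent. Hence the observation applies to every cube, and for $R\subset R'$,
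\[
\Big(\frac{\ell(R)}{\ell(R')}\Big)^D\osc_{R'}\xi\lesssim\osc_R\xi\lesssim\frac{\ell(R)}{\ell(R')}\osc_{R'}\xi.
\]
The upper bound proves (a).

If $R$ meets $\Sigma_j$ and $\ell(R)\le\ell_j$, the lower bound with $R'=3\Sigma_j$ gives $\osc_R\xi\gtrsim(\ell(R)/\ell_j)^D\lambda_j$. Also, $\partial^{\mu'}\xi$ is a constant of modulus at least $\rho$. So $\osc_R\xi\gtrsim\rho\ge2^{3J/4}$ whenever $\ell(R)\ge1$. These two bounds and \eqref{eq:hole} prove (b) for small $\eps$.

The product in (c) has a polynomial phase in $z$, whose derivative $\partial_z^\mu$ at $0$ is $\sum_i(\xi(y_i)-\xi(y_i'))$. Its amplitude has $C^1$ norm at most $C^N$. Lemma~\ref{lem:known}(iv) gives (c).

\proofpart \emph{Type (R).} Let $h=c_0|\cdot|^a$ and $\Sigma_j=\{y:\ell_j/32\le|x_0-y|\le\ell_j/2\}$. Set
\[
n=1,\ \ \xi(y)=\rho\,\partial_1h(x_0-y)\quad(a\ne1);\qquad
n=2,\ \ \xi(y)=\rho^2\Delta h(x_0-y)\quad(a=1).
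\]
For $a\ne1$ the Hessian of $h$ is invertible. For $a=1$ we have $\Delta h=c_0(d-1)/|\cdot|$ and $d\ge2$. In both cases $\xi$ is homogeneous about $x_0$ of degree $a-n\ne0$, and its gradient does not vanish. Thus (a) holds with $\lambda_j=C\rho^n\ell_j^{a-n}$, and $\lambda_j\gtrsim2^{(|a|-6\eta)J}$.

Let $R$ meet $\Sigma_j$, with $\ell(R)\le\ell_j$. On a suitable subcube of comparable size, $\nabla\xi$ is nearly constant and has length comparable to $\lambda_j/\ell_j$. By \eqref{eq:hole}, on a further subcube of comparable size,
\[
|\xi-t|\gtrsim\lambda_j\,\ell(R)/\ell_j.
\]
If $\ell(R)\ge2^{-\eps J}\rho$ and $\eps\le\eta$, the right side is $\gtrsim2^{10\eta J}$. This proves (b).

For (c), choose $D\ge2$ with $\eta(D+1)\ge2|a|$. For $y\in\Sigma_j$, the derivatives of order $D+1$ of $z\mapsto h(x_0+\rho z-y)$ are $O(\ell_j^a(\rho/\ell_j)^{D+1})=O(1)$. Replace each phase by its Taylor polynomial of degree $D$, and move the remainders into the amplitude. The amplitude still has $C^1$ norm at most $C^N$. The resulting polynomial has a coefficient of order $n$ and of size $\gtrsim2^{\eps J}$. Apply Lemma~\ref{lem:known}(iv).
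\end{proof}

\section{Flat Cubes}\label{sec:flat}

Fix $\eps$ from Lemma~\ref{lem:phase} and an integer $L$ with $2^{-L}\le\eps/2$. The \emph{children} of a cube are its $2^{Ld}$ dyadic subcubes of relative side $2^{-L}$. Generations and descendants refer to this notion. Put
\[
\theta=1-2^{-Ld}/25.
\]
Let $\cD$ consist of the cubes of one dyadic lattice with sides $2^n$, where $n$ runs over one residue class modulo $L$.

\begin{definition}
Let $F\ge0$ be locally integrable. A cube $Q\in\cD$ is \emph{$F$-flat} if $\av F_R\ge\frac12\av F_Q$ for every child $R$ of $Q$.
\end{definition}

A porous set loses mass at every flat cube.

\begin{lemma}\label{lem:porous}
Let $Z$ be $\eps$-porous between $r$ and $\ell(Q)$.
\begin{enumerate}[label=(\roman*)]
\item If $2^{-Ln}\ell(Q)\ge r$, the descendants of $Q$ of generation $n$ that meet $Z$ have total measure at most $\theta^n|Q|$.
\item Let $Q\in\cD$. Let $Z_n$ consist of the points of $Z$ that lie in at least $n$ $F$-flat cubes $R\subset Q$ with $\ell(R)\ge r$. Then $F(Z_n)\le\theta^nF(Q)$.
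\end{enumerate}
\end{lemma}

\begin{proof}
Every subcube of $Q$ of side at least $r$ has a child that misses $Z$. This gives (i).

For (ii), take the maximal flat subcubes of side at least $r$, and delete one such child from each. A deleted child carries at least the fraction $2^{-Ld}/2$ of the mass of its parent. So the remaining children have total mass at most $\theta F(Q)$. Repeat the operation inside the remaining children. After $n$ steps they still cover $Z_n$.
\end{proof}

For the cubes that are not flat we use principal cubes for a pair $(F,G)$. The first principal cubes are some disjoint initial cubes. Inside a principal cube $P$, the next ones are the maximal $R$ with $\av F_R>4\av F_P$ or $\av G_R>4\av G_P$. The principal cubes form a sparse family. We write $\pi Q$ for the smallest one containing $Q$.

\begin{lemma}\label{lem:nonflat}
For $F,G\ge0$,
\[
\sum_{Q\in\cD\text{ not $F$-flat}}\av F_Q\av G_Q|Q|\lesssim\cA(F,G).
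\]
\end{lemma}

\begin{proof}
Let $Q$ be not flat, and let $X=\av F_R/\av F_Q$ for a uniformly chosen child $R$. Then $\mathbb E\sqrt X=1-\frac12\mathbb E(1-\sqrt X)^2\le\theta$. That is,
\[
\sum_{R\text{ child of }Q}\av F_R^{1/2}|R|\le\theta\av F_Q^{1/2}|Q|.
\]
For a flat cube the same inequality holds with $1$ in place of $\theta$. Telescoping gives
\[
\sum_{Q\subset P\text{ not flat}}\av F_Q^{1/2}|Q|\le(1-\theta)^{-1}\av F_P^{1/2}|P|.
\]
Take finitely many cubes that are not flat, and form principal cubes starting from the maximal ones. If $\pi Q=P$, then $\av F_Q\av G_Q\le8\av F_P^{1/2}\av G_P\av F_Q^{1/2}$. Sum over $Q$ and then over $P$.
\end{proof}

\section{Counting Estimates}\label{sec:count}

Fix a large $J$. Let $\cD_J$ be the set of cubes $Q\in\cD$ with $\ell(Q)=\ell_j$ for some $j$ in the block, and write $T_Q=T_j$ for such a cube. The \emph{base cubes} are the cubes of side $\rho$ in the underlying dyadic lattice. A bar, as in $\bar F$, denotes averaging over the base cubes.

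\subsection{The count in the variable $y$}

For a constant $C_0$ to be chosen, put
\[
E_m(Q)=\{y\in Q:\ y\text{ lies in fewer than $C_0m$ $F$-flat cubes }R\in\cD_J,\ R\subset Q\}.
\]
Considering the largest flat $Q$ with $y\in E_m(Q)$, we see that
\begin{equation}\label{eq:ycount}
\sum_{Q\in\cD_J\ F\text{-flat}}\chi_{E_m(Q)}\le C_0m.
\end{equation}

\begin{lemma}\label{lem:y}
There are $C_0,\delta>0$ such that the following holds for $1\le m\le\delta J$ and $Q\in\cD_J$. Let $|h|\le F\chi_Q$, and suppose that either $h=0$ on $E_m(Q)$ or $|h|\le2^m\bar F$. If $0\le G'\le\min(G,2^m\bar G)$, then
\[
\int_Q|T_Qh|\,G'\lesssim2^{-m}\av F_Q\av G_Q|Q|.
\]
\end{lemma}

\begin{proof}
Let $I\subset Q$ be a base cube. Expand $|T_Qh|^2$ and use Lemma~\ref{lem:phase} with $N=1$ and $\vartheta=0$. This gives
\[
\av{|T_Qh|^2}_I\lesssim\av F_Q\Big(2^{-cJ}\av F_Q+\sup_Z\av{|h|\chi_Z}_Q\Big),
\]
where $Z$ ranges over the sets that are $\eps$-porous between $2^{-\eps J}\rho$ and $\ell(Q)$.

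In the first case, the supremum is at most $\theta^{C_0m}\av F_Q$ by Lemma~\ref{lem:porous}(ii). In the second, Lemma~\ref{lem:porous}(i), applied in each base cube, bounds it by $2^m\theta^{\lfloor\eps J/L\rfloor}\av F_Q$. For large $C_0$ and small $\delta$, both cases give
\[
\av{|T_Qh|^2}_I\lesssim2^{-3m}\av F_Q^2.
\]
Also $\av{G'^2}_I\le2^m\av G_I^2$. Apply the Cauchy--Schwarz inequality on each $I$ and sum.
\end{proof}

\subsection{The count in the variable $x$}

The next lemma shows that failures of cancellation at well separated scales are nearly independent. Put $\tau=\nu^2/8$ and $W=\lceil J^\tau\rceil$.

\begin{lemma}\label{lem:x}
After decreasing $\delta$, there are $\gamma,C>0$ with the following property. For $Q\in\cD_J$, let $h_Q$ be supported in $Q$, with $\av{|h_Q|}_R\le1$ for every descendant $R$ of $Q$ of generation $W$. Put
\[
H_Q=\{x\in Q:|T_Qh_Q(x)|>2^{-\gamma W}\}.
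\]
If $W\le m\le\delta J$, then the set $\Omega=\{\sum_{Q\in\cD_J}\chi_{H_Q}>Cm\}$ satisfies $|\Omega\cap I|\le2^{-2m}|I|$ for every base cube $I$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:phase} to $I$. Choose $\vartheta$ so that the coefficient $C\vartheta^{1/D}$ in (b) equals $2^{-LW-1}$. For large $J$, the sets in (b) are then porous between $2^{-LW}\ell_j$ and $\ell_j$. By Lemma~\ref{lem:porous}(i), each of these sets $Z$ satisfies
\begin{equation}\label{eq:Zmass}
\av{|h_Q|\chi_Z}_Q\le\theta^W,\qquad\ell(Q)=\ell_j.
\end{equation}

\proofpart Take $Q_1,\dots,Q_N\in\cD_J$ containing $I$, whose indices $j_i$ differ pairwise by at least $C_1W$. By (a), if $C_1$ is a large integer, we can order them so that $\lambda_{j_{i-1}}\le\frac\vartheta2\lambda_{j_i}$. Write
\[
\Big\langle\prod_{i=1}^N|T_{Q_i}h_{Q_i}|^2\Big\rangle_I
\]
as an integral over $y_i,y_i'\in\Sigma_{j_i}$, and put $\Delta_i=\xi(y_i)-\xi(y_i')$. By (c), the region $|\sum_i\Delta_i|\ge2^{\eps J}$ contributes at most $C^N2^{-cJ}$.

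In the remaining region we have, for every $i$,
\[
\Big|\sum_{k\ge i}\Delta_k\Big|\le2^{\eps J}+\sum_{k<i}\lambda_{j_k}\le2^{\eps J}+\vartheta\lambda_{j_i}.
\]
Given $y_i$ and the variables with $k>i$, this confines $y_i'$ to a set as in (b). Integrate in the order $i=1,\dots,N$ and use \eqref{eq:Zmass} at each step. The region contributes at most $C^N\theta^{WN}$. Hence, for a small $\gamma\in(0,1)$,
\[
\Big\langle\prod_{i=1}^N|T_{Q_i}h_{Q_i}|^2\Big\rangle_I\le C^N2^{-4\gamma WN},\qquad WN\le J.
\]

\proofpart A point of $I$ that lies in more than $C_1WN$ sets $H_Q$ lies in $N$ of them with separated indices. There are at most $J^N$ choices of these indices. By Chebyshev's inequality, such points have measure at most
\[
(CJ)^N2^{-2\gamma WN}|I|\le2^{-\gamma WN}|I|,
\]
since $W\ge J^\tau$ and $J$ is large. Take $N=\lceil2m/(\gamma W)\rceil$. Then $2m\le\gamma WN\le3m$, and $WN\le J$ if $\delta\le\gamma/3$.
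\end{proof}

\subsection{A gain for sparse forms}

From now on assume (W1)--(W3), and let
\[
F=|f|u,\qquad G=|g|v,\qquad\norm f_{L^p(u)}=\norm g_{L^{p'}(v)}=1.
\]
Let $M_J$ be the maximal operator over the cubes of $\cD_J$.

\begin{lemma}\label{lem:gain}
Let $r,s\ge1$. Suppose that $|X\cap I|\le2^{1-r}|I|$ and $|Y\cap I|\le2^{1-s}|I|$ for all base cubes $I$. Then, for sparse $\cS\subset\cD_J$,
\[
\sum_{Q\in\cS}\av{F\chi_X}_Q\av{G\chi_Y}_Q|Q|\lesssim J^\tau(r^{-\nu}+s^{-\nu}),\qquad
\int_XF\,M_JG\lesssim J^\tau r^{-\nu}.
\]
\end{lemma}

\begin{proof}
Let $u_1=\overline{u\chi_X}$ and $v_1=\overline{v\chi_Y}$. Write $\overline{F\chi_X}=f_1u_1$ and $\overline{G\chi_Y}=g_1v_1$. Jensen's inequality gives $\norm{f_1}_{L^p(u_1)}\le1$ and $\norm{g_1}_{L^{p'}(v_1)}\le1$.

Let $Q_0$ be a maximal cube of $\cD_J$, and let $Q\subset Q_0$ be dyadic with $\ell(Q)\ge\rho$. Put $A_1=Q$, and for the other $n\in\DD$ put
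\[
A_n=\{x\in Q:u_1(x)>2^{n-1}\av{u_1}_Q\}.
\]
Each $A_n$ is a union of base cubes, and $|A_n|\le2^{1-n}|Q|$. Hence $A_n$ is empty for $n>dJ+1$. For $\kappa>0$,
\[
\norm{u_1}_{\kappa,Q}\le\big\langle u_1\log^\kappa(e+u_1/\av{u_1}_Q)\big\rangle_Q
\lesssim\sum_{n\in\DD,\ n\le dJ+1}n^\kappa\av{u\chi_{A_n}}_Q.
\]
With $\alpha=1/p+\tau$, condition (W2) therefore gives
\[
\norm{u_1}_{\alpha p',Q}^{1/p'}\av{v_1}_Q^{1/p}\lesssim\sum_{n\in\DD,\ n\le dJ+1}n^\alpha\omega(n,s)\lesssim J^\tau s^{-\nu}.
\]
The same bound holds on smaller dyadic cubes, because $u_1$ and $v_1$ are constant on base cubes.

So the pair $(u_1,v_1)$ has $K_1\lesssim J^\tau s^{-\nu}$ in Lemma~\ref{lem:known}. By symmetry it has $K_2\lesssim J^\tau r^{-\nu}$, with $\beta=1/p'+\tau$. Part (ii) of that lemma gives the first estimate on each $Q_0$. Part (iii), with $Y=\RR^d$ and $s=1$, gives the second. Sum over $Q_0$ by H\"older's inequality.
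\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $f,g$ bounded with compact support, and keep only finitely many $j$.

\proofpart \emph{Reduction to one block.} Consider the $3^d$ dyadic lattices
\[
\{2^n([0,1)^d+k+(-1)^nt):n\in\ZZ,\ k\in\ZZ^d\},\qquad t\in\{0,\tfrac13,\tfrac23\}^d.
\]
The middle thirds of their cubes of side $\ell_j$ tile $\RR^d$. Moreover, $T_j$ maps functions supported in the middle third of such a cube to functions supported in the cube. Splitting the scales modulo $L$, we see that it suffices to bound
\[
\sum_{Q\in\cD}\Big|\int G_Q\,T_QF_Q\Big|,\qquad|F_Q|\le F\chi_Q,\quad|G_Q|\le G\chi_Q,
\]
where only cubes with sides $\ell_j$ occur.

For $h$ supported in $Q$ we have the size bound $|T_Qh|\lesssim\av{|h|}_Q$. By this bound and (W1), each single scale contributes $O(1)$. By Lemma~\ref{lem:nonflat}, so do all the cubes that fail to be $F$-flat or $G$-flat, taken together. In what follows, sums run over the cubes $Q\in\cD_J$ that are flat for both functions, where $J=(1+\eta)^k$ is large.

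Let $m_0$ and $m_1$ be the largest elements of $\DD$ not exceeding $J^{\nu/2}$ and $\delta J$, respectively. Then $W\le m_0\le m_1$. We shall prove
\begin{equation}\label{eq:block}
\sum_Q\Big|\int G_Q\,T_QF_Q\Big|\lesssim J^{-\tau}+\sum_{m\in\DD,\ m\le m_1}m\big(\omega(m_1,m)+\omega(m,m_1)\big).
\end{equation}
Each value of $m_1$ arises from boundedly many blocks. So \eqref{eq:block} is summable in $k$ by (W3), and the theorem follows.

Two bounds will be used repeatedly. If $E,H\subset Q$ have measures at most $2^{1-r}|Q|$ and $2^{1-s}|Q|$, H\"older's inequality gives
\begin{equation}\label{eq:twosets}
\av{F\chi_E}_Q\av{G\chi_H}_Q|Q|\le\omega(r,s)\norm{f\chi_E}_{L^p(u)}\norm{g\chi_H}_{L^{p'}(v)}.
\end{equation}
Also, a block has at most $J$ scales, so (W1) gives
\[
\sum_{m\in\DD,\ m\ge m_0}\ \sum_Q2^{-m}\av F_Q\av G_Q|Q|\lesssim J2^{-m_0}\lesssim J^{-\tau}.
\]
We call terms of this last form \emph{negligible}.

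\proofpart \emph{The highest levels.} Let $X=\{F>2^{m_1}\bar F\}$ and $X'=\{G>2^{m_1}\bar G\}$. Each occupies at most the fraction $2^{-m_1}$ of every base cube. Split $F_Q$ according to $X$ and $G_Q$ according to $X'$.

The terms with both functions off these sets are negligible, by the second case of Lemma~\ref{lem:y}. The terms with both functions on these sets contribute $O(J\omega(m_1,m_1))$, by \eqref{eq:twosets} and H\"older's inequality at each scale.

The two mixed terms are interchanged by transposing the kernels and swapping $(F,u,p)$ with $(G,v,p')$. So we need only treat $F_Q\chi_X$ against the complement of $X'$. That complement is the disjoint union of
\[
V_{m_0}=\{G\le2^{m_0}\bar G\},\qquad
V_m=\{2^{m/2}\bar G<G\le2^m\bar G\}\quad(m\in\DD,\ m_0<m\le m_1).
\]
Against $V_m$, the part of $F_Q\chi_X$ outside $E_m(Q)$ is negligible, by the first case of Lemma~\ref{lem:y}. It remains to bound
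\begin{equation}\label{eq:rest}
\sum_{m_0\le m\le m_1}\ \sum_Q\int_{Q\cap V_m}\big|T_Q(F_Q\chi_{X\cap E_m(Q)})\big|\,G.
\end{equation}

\proofpart \emph{The lowest level.} By the size bound, \eqref{eq:ycount} and Lemma~\ref{lem:gain}, the term $m=m_0$ is at most a constant times
\[
\sum_Q\av G_Q\,F(X\cap E_{m_0}(Q))\lesssim m_0\int_XF\,M_JG\lesssim J^{\nu/2+\tau-\nu}\le J^{-\tau}.
\]

\proofpart \emph{Principal cubes.} Let $Y=\{G>2^{m_0}\bar G\}$, which contains all the other sets $V_m$. Form principal cubes within $\cD_J$ for the pair $(F\chi_X,G\chi_Y)$, starting from the maximal cubes. Lemma~\ref{lem:gain} gives
\[
\Lambda:=\sum_{P\text{ principal}}\av{F\chi_X}_P\av{G\chi_Y}_P|P|\lesssim J^\tau m_0^{-\nu}\lesssim J^{-3\tau}.
\]
Let $\Gamma(Q)$ be the union of those descendants $R$ of $Q$ of generation $W$ that belong to $\cD_J$ and satisfy $\pi R=\pi Q$.

The cubes $Q$ that contain a given point and have $\pi Q=P$ belong to consecutive generations. The point lies in $Q\setminus\Gamma(Q)$ only for the last $W$ of them. So the part of \eqref{eq:rest} in which $F_Q$ is restricted to $Q\setminus\Gamma(Q)$ is at most a constant times
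\[
\sum_Q\av{G\chi_Y}_Q\,F\big(X\cap Q\setminus\Gamma(Q)\big)\le4W\Lambda\lesssim J^{-\tau}.
\]

\proofpart \emph{The two counts.} Fix $m>m_0$. For the cubes in our sum put
\[
h_Q=\frac{F_Q\chi_{X\cap E_m(Q)\cap\Gamma(Q)}}{4\av{F\chi_X}_{\pi Q}}.
\]
Put $h_Q=0$ for the other cubes, and whenever the denominator vanishes. By the definition of $\Gamma(Q)$, Lemma~\ref{lem:x} applies. It gives sets $H_Q$ and $\Omega$, which depend on $m$. We split the remaining integral over $Q\cap V_m$ into three parts.

Outside $H_Q$, the integrand is at most $4\cdot2^{-\gamma W}\av{F\chi_X}_{\pi Q}\,G$. The sum over $m$ and $Q$ is $O(J2^{-\gamma W}\Lambda)=O(J^{-\tau})$.

On $\Omega$ we use the size bound. Since $G\le2^m\bar G$ on $V_m$, we have $G(Q\cap V_m\cap\Omega)\le2^{-m}G(Q)$. This part is negligible.

On $H_Q\setminus\Omega$ we use the size bound and \eqref{eq:twosets}. The sum over $Q$ is at most a constant times
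\[
\omega(m_1,m/2)\sum_Q\norm{f\chi_{E_m(Q)}}_{L^p(u)}\norm{g\chi_{H_Q\setminus\Omega}}_{L^{p'}(v)}
\lesssim\omega(m_1,m/2)\,m^{1/p}m^{1/p'}.
\]
The last step uses H\"older's inequality, the overlap bound \eqref{eq:ycount} and the definition of $\Omega$. Summing over $m$ proves \eqref{eq:block}.
\end{proof}

By Section~\ref{sec:tools}, only the negative statements of the first two theorems are left.

\begin{proof}[Proof of the converse in Theorem~\ref{thm:bump}]
Since $B$ is self-adjoint, we may assume that the first integral in \eqref{eq:int} diverges. Take
\[
u=\chi_{\{|x|<1\}},\qquad v(x)=\Phi_1^{-1}(1+|x|^d)^{p-1},\qquad f=\chi_{\{|x|<1/100\}}.
\]
If $Q$ meets the unit ball, then $\norm u_{\Phi_1,Q}\lesssim1/\Phi_1^{-1}(1+|Q|)$, and $v\lesssim\Phi_1^{-1}(1+|Q|)^{p-1}$ on $Q$. So \eqref{eq:bump} holds.

By \eqref{eq:kerB}, $|B(fu)(x)|\gtrsim|x|^{-d}$ whenever $|x|$ is large and $\cos(2\pi|x|-\pi d/2)\ge1/2$. Integrating over these shells gives
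\[
\int|B(fu)|^pv\gtrsim\int_C^\infty\Phi_1^{-1}(s)^{p-1}\frac{ds}{s^p},
\]
which is infinite by \eqref{eq:fubini}.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:sep}]
We use the classical Talbot effect: the phase $e^{i\pi|x|^2}$ is constant on a suitable lattice. Let $N$ be large and $h=c_1/N$, where $c_1=c_1(d)$ is small. Let $u$ equal $h^{-d}$ on the cubes of side $h$ centered at the points of $2\ZZ^d\cap[-N,N]^d$, and zero elsewhere. Let $v(x)=u(x-e_1)$.

A cube $Q$ that meets both supports has side at least $1/2$. On it, $\av u_Q\lesssim1$ and $u\lesssim N^d$, so $\norm u_{\kappa,Q}\lesssim\log^\kappa N$. The same holds for $v$. Both suprema in \eqref{eq:sep} are therefore $O((\log N)^{\max(\alpha,\beta)})$.

If $v(x)u(y)\ne0$, then $x-y=k+O(h)$ with $k\in2\ZZ^d+e_1$ and $|k|\lesssim N$. Since $|k|^2$ is odd, $e^{i\pi|x-y|^2}=-1+O(c_1)$. By \eqref{eq:kerS},
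\[
\operatorname{Re}\big(-e^{i\pi d/4}e^{i\pi|x-y|^2}\sigma(x-y)\big)\ge c|k|^{-d}-C|k|^{-d-1}.
\]
Each small cube has mass one, so $|\int(Su)\,v|\gtrsim N^d\log N$. Both weights have total mass comparable to $N^d$. Hence the constant in \eqref{eq:tw} is $\gtrsim\log N$.

After multiplying $v$ by constants, we obtain bounded, compactly supported pairs $(u_n,v_n)$ whose suprema in \eqref{eq:sep} are at most one and whose constants in \eqref{eq:tw} tend to infinity. Translate these pairs successively. Place the $n$th pair so far away that, on every cube meeting both it and an earlier pair, all the averages and Orlicz norms in \eqref{eq:sep} of $\sum_{i\le n}u_i$ and $\sum_{i\le n}v_i$ are at most one. Then $(\sum u_n,\sum v_n)$ satisfies \eqref{eq:sep} but not \eqref{eq:tw}.
\end{proof}

\section{Further Remarks}\label{sec:further}

\proofpart For $p=2$, the function $\Phi(t)=t\log^{3/2}(e+t)$ satisfies all the hypotheses of the separated Orlicz theorem in \cite{Z}. By Theorem~\ref{thm:sep}, separated $\Phi$-bumps do not control $S$, although they control every sparse form. Thus the inequality $|\int(Sf)g|\lesssim\cA(f,g)$ is false, and Theorem~\ref{thm:bump} cannot be proved by sparse domination with $L^1$ averages.

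\proofpart The two-sided problem for $B$ is settled by Theorem~\ref{thm:bump}, but the separated problem is only partly settled. We have not treated the endpoint $\max(\alpha,\beta)=1$. We have also proved the sharpness of this threshold only for $S$. The example needs a phase that is constant on a lattice, together with an amplitude whose angular mean does not vanish. It therefore applies neither to $B$ nor to $T_P$, and we do not know the exact separated threshold for these two operators.

\end{document}
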